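\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\mathcal L}
\newcommand{\cn}{\mathcal N}
\newcommand{\hh}{\mathfrak H}
\newcommand{\ka}{\mathfrak a}
\newcommand{\sk}{\mathsf K}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cau}{Cau}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

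\begin{document}

\title[The L\'evy area in large dimension]{Cauchy and free stable laws for the L\'evy area in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spectrum of the matrix of L\'evy areas of a $d$-dimensional process as $d\to\infty$. The limit was recently found by Dela Cruz and Oberhauser for Brownian motion, where it is a Cauchy law. We determine it for diffusions and for fractional Gaussian processes.

\smallskip

We first consider a large class of It\^o processes, which includes the diffusions with a bounded Lipschitz diffusion matrix. The spectral distribution of their area is asymptotically a mixture of Cauchy laws, whose scales are the eigenvalues of the It\^o--Stratonovich correction.

\smallskip

We then treat the fractional Brownian motion for every Hurst index $H>\frac14$, together with more general Gaussian processes. The limit is now the symmetric free stable law of index $\frac1{2H}$. We also obtain the exact decay rate of the singular values and their local statistics.
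\end{abstract}

\maketitle

\section{Introduction}

This paper is about the L\'evy area of a process with many coordinates, regarded as a large random matrix. The question brings together three subjects:

\smallskip
\noindent
$\bullet$ stochastic integration, where the area is the first additional piece of information needed to integrate against an irregular path;

\smallskip
\noindent
$\bullet$ random matrix theory, which tells us what to look at, namely the distribution of the eigenvalues, the size of the largest ones and their local spacing;

\smallskip
\noindent
$\bullet$ free probability, from which the limit laws will come.

\medskip

Let $X=(X_t)_{t\in[0,1]}$ be a process in $\R^d$, and write $X_{s,t}:=X_t-X_s$. Provided the integrals make sense, its L\'evy area is the antisymmetric matrix
\begin{equation}\label{area}
A:=\frac12\int_0^1\big(X_{0,t}\,dX_t^\top-dX_t\,X_{0,t}^\top\big)\,.
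\end{equation}
The eigenvalues of $iA$ are $\pm\sigma_1,\ldots,\pm\sigma_n$, together with $0$ if $d$ is odd, where $n:=\lfloor d/2\rfloor$ and $\sigma_1\geq\cdots\geq\sigma_n\geq0$. We call the $\sigma_k$ the singular values of $A$, and we denote by $\mu_A$ the empirical distribution of the $d$ eigenvalues of $iA$. There are two reasons to care about these quantities.

\smallskip
\noindent
$(i)$ They form the part of $A$ that does not depend on the choice of an orthonormal basis: $\sigma_1,\ldots,\sigma_n$ are the areas enclosed by the path in $n$ orthogonal principal planes.

\smallskip
\noindent
$(ii)$ The decay of $\sigma_k$ measures how well the area can be approximated by a matrix of small rank.

\medskip

The law of the Brownian area has been studied since L\'evy \cite{levy}; see \cite{gaveau,helmes} for higher dimensions. Its spectrum was analysed only recently, by Dela Cruz and Oberhauser \cite{DO}. They show that the singular values form a determinantal process, and deduce that
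\begin{equation}\label{brownian}
\mu_A\longrightarrow\gamma_{1/2}\qquad\text{as }d\to\infty\,,
\end{equation}
where $\gamma_c$ is the centered Cauchy law of scale $c$. They also describe the largest singular values, the smallest ones and the spacings in the bulk. These asymptotics concern Brownian motion, for which closed formulas are available. The same paper discusses Gaussian processes with i.i.d.\ coordinates, and reports simulations for the fractional Brownian motion (fBm in the sequel) and for Mat\'ern processes, in which smoother paths appear to have a faster spectral decay. As far as we know, neither the limit law nor the decay rate has been found outside the Brownian setting. Our purpose is to find them, and the answer comes in two parts.

\medskip

The first part (Section \ref{sec:ito}) explains where the Cauchy law comes from. For a continuous semimartingale with bracket matrix $[X]$, the area and the It\^o integral are related by the correction formula
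\begin{equation}\label{ito-strato}
\int_0^tX_{0,s}\,dX_s^\top=A_t+\frac12X_{0,t}X_{0,t}^\top-\frac12[X]_t\,,
\end{equation}
where $A_t$ is the area on $[0,t]$. The increments of the left-hand side have rank one, so that the second-order term in It\^o's formula for the determinant vanishes. We will see that, as a result, the It\^o integral is invisible to the characteristic polynomial at leading order, and the spectrum of the area can be read from the correction term alone:
\begin{equation}\label{intro-cauchy}
\mu_A\approx\frac1d\sum_{j=1}^d\gamma_{c_j/2}\,,\qquad c_1,\ldots,c_d\ \text{the eigenvalues of }[X]_1\,.
\end{equation}
This is Theorem \ref{theo:cauchy}. It needs no independence of the coordinates, no ellipticity and no rotation invariance. It applies in particular to interacting diffusions with a bounded Lipschitz diffusion matrix, and the drift is allowed to be merely measurable. The main difficulty is that the proof uses $[X]_1$ from time $0$ on, while this matrix is not adapted.

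\medskip

The second part (Sections \ref{sec:gauss} and \ref{sec:stable}) deals with fractional processes, for which there is no such martingale. The area of the fBm exists for $H>\frac14$ \cite{CQ,FV}, and we prove in this whole range that
\begin{equation}\label{intro-stable}
\mu_{A/s_d}\longrightarrow\nu_{1/(2H)}\,,\qquad
s_d=\frac{\Gamma(2H+1)\sin(\pi H)}{\big(4H\sin\frac{\pi}{4H}\big)^{2H}}\;d^{\,1-2H}\,,
\end{equation}
where $\nu_\alpha$ is the symmetric free $\alpha$-stable law of Bercovici and Voiculescu \cite{BV}. Since $\nu_1=\gamma_1$, we get \eqref{brownian} back for $H=\frac12$. We also show that
$$\sigma_k\sim\Gamma(2H+1)\sin(\pi H)\;\frac{d}{(2\pi k)^{2H}}\qquad\text{for }1\ll k\ll d\,,$$
which confirms and quantifies the numerical observation of \cite{DO}. Theorem \ref{theo:stable} states these results for all Gaussian processes with stationary increments and a power-like spectral density, Mat\'ern processes included, and adds the local statistics.

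\smallskip

The input specific to the area in this second part is a Weyl law for the Hilbert--Schmidt operator that represents it (Proposition \ref{prop:weyl}). This operator appears in \cite{FU}, see also \cite{kawabi}. The Weyl law is to be compared with those of Widom \cite{widom} for convolution operators and of Bronski \cite{bronski} for the covariance of the fBm. The other tools are adapted from random matrix theory. The law of $A$ is an antisymmetric version of the ergodic measures of \cite{OV}, the determinantal structure of such ensembles is known \cite{FKK,KR,DO}, and we analyse the kernel by a contour argument in the manner of \cite{okounkov}. Free stable laws have been obtained before from sums of rank-one matrices \cite{BG,CD}, and from the zeros of Appell polynomials \cite{campbell,CJ}. Polynomials of this type will occur in Section \ref{subsec:det}.

\medskip

We proceed as follows. Section \ref{sec:ito} contains the determinant martingale and its consequences for It\^o processes. In Section \ref{sec:gauss} we introduce the Gaussian processes under consideration, the free stable laws and the correlation kernel of the singular values. The fractional limit theorem is stated and proved in Section \ref{sec:stable}, and the proof of the Weyl law is deferred to Appendix \ref{app}.

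\smallskip

\emph{Unless otherwise stated, all limits are taken as $d\to\infty$, and the dependence of $X$ and $A$ on $d$ is omitted from the notation.}

\section{The L\'evy area of an It\^o process}\label{sec:ito}

\subsection{Setting and notations}

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms. A scalar is identified with the corresponding multiple of the identity. The distribution function of a probability measure $\mu$ is $F_\mu$, and $\cl$ is the L\'evy distance. By interlacing and by Lidskii's inequality, any two real antisymmetric matrices satisfy
\begin{equation}\label{perturb}
\sup_x|F_{\mu_A}(x)-F_{\mu_B}(x)|\leq\frac{\rank(A-B)}d\,,\qquad
\cl(\mu_A,\mu_B)^2\leq\frac{\|A-B\|_1}d\,.
\end{equation}
For a real symmetric matrix $C\geq0$ with eigenvalues $c_1,\ldots,c_d$, we set
$$\Cau(C):=\frac1d\sum_{j=1}^d\gamma_{c_j/2}\,,\qquad\text{with }\gamma_0:=\delta_0\,.$$

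\begin{definition}
An It\^o process is a continuous semimartingale $X=X_0+V+M$ in $\R^d$, where $V$ is a continuous adapted process of finite length $\ell(V)$ on $[0,1]$, and $M$ is a continuous local martingale whose bracket matrix has the form $[X]_t=\int_0^ta_s\,ds$. Its area is given by \eqref{area}, with It\^o integrals.
\end{definition}

Formula \eqref{ito-strato} then follows from integration by parts.

\smallskip

For a complex matrix $N$, let $\re N:=\frac12(N+N^*)$. On the convex open set $\{\re N>0\}$, the sum of the principal logarithms of the eigenvalues is a holomorphic determination of $\log\det N$. We denote its imaginary part by $\Theta(N)$. For $z=\eta+ix$ with $\eta>0$, the symmetry of $\mu_A$ and the identity $\gamma_c*\gamma_\eta=\gamma_{c+\eta}$ give
\begin{equation}\label{theta-cdf}
\frac{\Theta(z+A)}{\pi d}=F_{\mu_A*\gamma_\eta}(x)-\frac12\,,\qquad
\frac{\Theta(z+\frac12C)}{\pi d}=F_{\Cau(C)*\gamma_\eta}(x)-\frac12\,.
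\end{equation}
Moreover, if $\re N\geq\eta$, $\re N'\geq\eta$ and $y\in\R^d$, then
\begin{equation}\label{theta-lip}
|\Theta(N)-\Theta(N')|\leq\frac{\|N-N'\|_1}{\eta}\,,\qquad
|\Theta(N+yy^\top)-\Theta(N)|\leq\frac\pi2\,.
\end{equation}
The first bound holds because the inverse has norm at most $1/\eta$ along the segment $[N,N']$. The second holds because $\det(N+syy^\top)/\det N=1+s\,y^\top N^{-1}y$ has positive real part for all $s\in[0,1]$.

\subsection{A determinant martingale}

The whole section rests on the following computation.

\begin{proposition}\label{prop:det}
Let $X$ be an It\^o process, $C\geq0$ a deterministic real symmetric matrix, and $z=\eta+ix$ with $\eta>0$. Set
$$N_t:=z+\frac12C+\int_0^tX_{0,s}\,dX_s^\top\,,\qquad
\tau:=1\wedge\inf\big\{t:\ \lambda_{\max}([X]_t-C)\geq\eta\big\}\,.$$
For $t\leq\tau$ one has $\re N_t\geq\eta/2$, the vector $v_t:=N_t^{-1}X_{0,t}$ satisfies
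\begin{equation}\label{bound-v}
\eta|v_t|^2\leq v_t^*\big(2\eta+C-[X]_t\big)v_t\leq1\,,
\end{equation}
and
\begin{equation}\label{logdet}
\log\det N_t-\log\det N_0=\int_0^tv_s^\top dX_s-\frac12\int_0^tv_s^\top a_sv_s\,ds\,.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{ito-strato},
\begin{equation}\label{N-area}
N_t=z+A_t+\frac12X_{0,t}X_{0,t}^\top+\frac12\big(C-[X]_t\big)\,.
\end{equation}
Since $A_t$ is real and antisymmetric, $2\re N_t=2\eta+C-[X]_t+X_{0,t}X_{0,t}^\top$, and $2\eta+C-[X]_t\geq\eta$ up to time $\tau$. Taking real parts in $v_t^*N_tv_t=v_t^*X_{0,t}$, we get
$$v_t^*\big(2\eta+C-[X]_t\big)v_t=2\re\big(v_t^*X_{0,t}\big)-|v_t^*X_{0,t}|^2\leq1\,.$$
Finally $N_t^{-1}dN_t=v_t\,dX_t^\top$, so that $\tr(N_t^{-1}dN_t)=v_t^\top dX_t$ and $\tr\big((N_t^{-1}dN_t)^2\big)=v_t^\top a_tv_t\,dt$. It\^o's formula gives \eqref{logdet}.
\end{proof}

\begin{remark}
When $V=0$, the right-hand side of \eqref{logdet} is the logarithm of a stochastic exponential, so that $\det N_{t\wedge\tau}$ is a local martingale. What matters for us is that the bound \eqref{bound-v} involves neither $d$ nor the size of $X$. The matrix $z+\frac12(C-[X]_t)$ plays the role of the moving spectral parameter in the method of characteristics for Dyson's Brownian motion, see e.g.\ \cite{HL}.
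\end{remark}

\subsection{The Cauchy law}

We would like to take $C=[X]_1$ in Proposition \ref{prop:det}, but this matrix is random. Assumption $(iii)$ below will let us try all its possible values at once.

\begin{theorem}\label{theo:cauchy}
For each $d$, let $X$ be an It\^o process in $\R^d$. Assume that:

\smallskip
\noindent
$(i)$ $\|a_t\|\leq\Lambda$ for all $t$, where the constant $\Lambda>0$ does not depend on $d$;

\smallskip
\noindent
$(ii)$ $\ell(V)/d\to0$ in probability;

\smallskip
\noindent
$(iii)$ there are finite deterministic sets $\cn_d$ of real symmetric matrices such that
$$\log\#\cn_d=o(d^2)\qquad\text{and}\qquad\frac1d\min_{C\in\cn_d}\big\|[X]_1-C\big\|_1\longrightarrow0\quad\text{in probability.}$$
Then $\cl\big(\mu_A,\Cau([X]_1)\big)\to0$ in probability.
\end{theorem}

\begin{proof}
See Section \ref{subsec:proof-cauchy}.
\end{proof}

Assumption $(iii)$ roughly says that the bracket can be described by $o(d^2)$ parameters. The next two statements show that it holds in the usual models.

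\begin{corollary}\label{coro:diffusion}
Let $dX_t=b_t\,dt+\sigma(t,X_t)\,dW_t$ in $\R^d$, where $W$ is a Brownian motion of any dimension and $b$ is progressively measurable. Set $a:=\sigma\sigma^\top$, and assume that for some $\Lambda$ independent of $d$,
$$\|a(t,x)\|\leq\Lambda\,,\qquad\|a(t,x)-a(t,y)\|_2\leq\Lambda|x-y|\,,\qquad\E|X_0|^2+\E\int_0^1|b_t|^2dt\leq\Lambda d\,.$$
Then $\cl\big(\mu_A,\Cau(\int_0^1a(t,X_t)\,dt)\big)\to0$ in probability.
\end{corollary}

\begin{corollary}\label{coro:iid}
Let the coordinates of $X$ be independent copies of a real process $Y_t=Y_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s$, where $b,\sigma$ are progressively measurable with almost surely bounded paths. Then $\mu_A$ converges weakly, in probability, to the law of $\frac12[Y]_1\,\zeta$, where $\zeta$ has law $\gamma_1$ and is independent of $Y$.
\end{corollary}

For a deterministic bracket the approximation is much more precise. The following estimate covers Brownian motion, and so gives a rate in \eqref{brownian}.

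\begin{proposition}\label{prop:rigid}
Assume that $V=0$ and that $a_t$ is deterministic, with $0<\lambda\leq a_t\leq\Lambda$. For every $D>0$ there is a constant $c=c(\lambda,\Lambda,D)$ such that, for all $d\geq2$,
$$\Prob\Big(\sup_x\big|F_{\mu_A}(x)-F_{\Cau([X]_1)}(x)\big|>c\,\frac{\log d}d\Big)\leq d^{-D}\,.$$
\end{proposition}

These three statements are proved in Section \ref{subsec:proof-coro}.

\begin{remark}
The order $o(d)$ in assumption $(ii)$ is optimal. Indeed, let $X$ run successively through $n$ circles of unit area, which pass through the origin and lie in orthogonal coordinate planes. Its length is $O(d)$ and its bracket vanishes, while $\mu_A\to\frac12(\delta_{-1}+\delta_1)$.
\end{remark}

\begin{remark}
Assumption $(iii)$ cannot be dropped. Let $X=W$ be a Brownian motion up to time $\frac12$, so that $\mu_{A_{1/2}}\to\gamma_{1/4}$. Let $P$ be the spectral projection of $-A_{1/2}^2$ on $(\frac1{16},\infty)$, whose rank is $d/2+o(d)$, and continue with $dX_t=P\,dW_t$. Up to a matrix of rank two, $A$ is block diagonal and agrees with $A_{1/2}$ on $\ker P$. Hence $\mu_A([-\frac14,\frac14])\geq\frac12-o(1)$. On the other hand $\Cau([X]_1)\to\frac12(\gamma_{1/4}+\gamma_{1/2})$, which gives this interval a mass strictly less than $\frac12$.
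\end{remark}

\subsection{Proof of Theorem \ref{theo:cauchy}}\label{subsec:proof-cauchy}

Fix $z=\eta+ix$ and $0<\delta<\eta$. The bracket $[X]_1$ lies in the compact set $\mathcal K:=\{C=C^\top:\ 0\leq C\leq\Lambda\}$. Note that, in any norm, replacing a matrix by a nearest point of $\mathcal K$ at most doubles its distance to $[X]_1$. In particular we may assume that $\cn_d\subset\mathcal K$.

\smallskip
\noindent
\emph{Step 1: from the trace norm to the operator norm.} Choose $\eps_d\to0$ such that, with probability tending to one, some $C\in\cn_d$ satisfies $\|[X]_1-C\|_1\leq\eps_dd$. The matrix $[X]_1-C$ then has norm at most $\Lambda$, and at most $r:=\lceil4\eps_dd/\delta\rceil$ of its eigenvalues exceed $\delta/4$ in modulus. Thus
$$\big\|[X]_1-C-Y_+Y_+^\top+Y_-Y_-^\top\big\|\leq\delta/4$$
for some $d\times r$ matrices $Y_\pm$ with $\|Y_\pm\|\leq\sqrt\Lambda$. This ball of matrices has a $\delta/(16\sqrt\Lambda)$-net with at most $(1+32\Lambda/\delta)^{dr}$ points. Replacing $Y_\pm$ by points of the net costs at most $\delta/4$ in the above estimate. After projecting on $\mathcal K$, and since $r=o(d)$, we obtain deterministic sets $\cn_d'\subset\mathcal K$ such that
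\begin{equation}\label{net}
\log\#\cn_d'=o(d^2)\,,\qquad\Prob\Big(\min_{C\in\cn_d'}\big\|[X]_1-C\big\|\leq\delta\Big)\longrightarrow1\,.
\end{equation}

\noindent
\emph{Step 2: comparison of the determinants.} Apply Proposition \ref{prop:det} to each $C\in\cn_d'$, and set $m^C:=\im\int_0^\tau v_s^\top dM_s$. By \eqref{bound-v}, this is the terminal value of a continuous martingale with bracket at most $\Lambda/\eta$. The exponential martingale inequality gives
$$\Prob\Big(\max_{C\in\cn_d'}|m^C|>\delta d\Big)\leq2\,\#\cn_d'\,\exp\Big(-\frac{\eta\delta^2d^2}{2\Lambda}\Big)\longrightarrow0\,.$$
Outside this event and on the event in \eqref{net}, pick $C\in\cn_d'$ with $\|[X]_1-C\|\leq\delta$. Since $[X]_t\leq[X]_1$, we have $\tau=1$ for this $C$, and \eqref{bound-v}--\eqref{logdet} yield
$$|\Theta(N_1)-\Theta(N_0)|\leq\delta d+\frac{\ell(V)}{\sqrt\eta}+\frac\Lambda{2\eta}\,.$$
Besides, by \eqref{N-area} and \eqref{theta-lip},
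$$|\Theta(N_1)-\Theta(z+A)|\leq\frac{\delta d}\eta+\frac\pi2\,,\qquad
\big|\Theta(N_0)-\Theta(z+\tfrac12[X]_1)\big|\leq\frac{\delta d}{2\eta}\,.$$
As $\delta$ is arbitrary, $(ii)$ and \eqref{theta-cdf} show that, for all fixed $x$ and $\eta$,
\begin{equation}\label{smoothed}
F_{\mu_A*\gamma_\eta}(x)-F_{\Cau([X]_1)*\gamma_\eta}(x)\longrightarrow0\quad\text{in probability.}
\end{equation}

\noindent
\emph{Step 3: removing the smoothing.} The measures $\Cau(C)*\gamma_\eta$, $C\in\mathcal K$, are tight uniformly in $d$, and their densities are bounded by $1/(\pi\eta)$. By monotonicity, \eqref{smoothed} is therefore uniform in $x$. It remains to note that $\cl(\nu,\nu*\gamma_\eta)\leq\sqrt\eta$ for every probability measure $\nu$, and to let $\eta\to0$. \qed

\subsection{Proof of Corollaries \ref{coro:diffusion}, \ref{coro:iid} and Proposition \ref{prop:rigid}}\label{subsec:proof-coro}

\begin{proof}[Proof of Corollary \ref{coro:diffusion}]
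Assumption $(i)$ is given, and $(ii)$ follows from $\E\ell(V)\leq\sqrt{\Lambda d}$. For $(iii)$, note that $\E|X_{s,t}|^2\leq4\Lambda d|t-s|$ and $\E|X_t|^2\leq10\Lambda d$. Let $m:=\lceil\sqrt d\,\rceil$, and let $\mathcal Y$ be a $1$-net of the ball of radius $d$ in $\R^d$, with $\#\mathcal Y\leq(3d)^d$. We take for $\cn_d$ the set of the matrices
$$\sum_{j=0}^{m-1}\int_{j/m}^{(j+1)/m}a(t,y_j)\,dt\,,\qquad y_0,\ldots,y_{m-1}\in\mathcal Y\,.$$
Then $\log\#\cn_d\leq md\log(3d)=o(d^2)$. With probability at least $1-10\Lambda m/d$, all the points $X_{j/m}$ lie in the ball. In that case, since $\|\cdot\|_1\leq\sqrt d\,\|\cdot\|_2$,
$$\frac1d\min_{C\in\cn_d}\big\|[X]_1-C\big\|_1\leq\frac\Lambda{\sqrt d}\Big(1+\int_0^1\big|X_t-X_{\lfloor mt\rfloor/m}\big|\,dt\Big)\,.$$
The expectation of the right-hand side is $O(m^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:iid}]
Suppose first that $|b_t|+|\sigma_t|\leq L$. Then $(i)$ holds and $\ell(V)\leq L\sqrt d$. The bracket is diagonal, and rounding its entries to multiples of $1/d$ gives $(iii)$. The conclusion follows from Theorem \ref{theo:cauchy} and the law of large numbers. In general, multiply $b_t$ and $\sigma_t$ by $\1_{\{|b_t|+|\sigma_t|\leq L\}}$. This leaves $Y$ unchanged outside an event of probability $p_L$, with $p_L\to0$ as $L\to\infty$. The area is changed by a matrix of rank at most $2p_Ld+o(d)$, so we conclude by \eqref{perturb}.
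\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Here $c$ denotes constants that depend only on $\lambda,\Lambda,D$. Apply Proposition \ref{prop:det} with $C=[X]_1$ and $\eta=d^{-2}$, so that $\tau=1$. By \eqref{bound-v},
$$\int_0^1v_t^*a_tv_t\,dt\leq\int_0^1\frac{\Lambda\,dt}{2\eta+\lambda(1-t)}\leq c\log d\,.$$
For each fixed $x$, the exponential martingale inequality and \eqref{theta-cdf}--\eqref{N-area} show that
$$\big|F_{\mu_A*\gamma_\eta}(x)-F_{\Cau(C)*\gamma_\eta}(x)\big|\leq c\,\frac{\log d}d$$
with probability at least $1-d^{-D-1}$. We use this at the $d-1$ points where $F_{\Cau(C)*\gamma_\eta}$ takes the values $j/d$, and extend it to all $x$ by monotonicity. Finally, since $\gamma_\eta((1/d,\infty))\leq1/d$, every probability measure $\nu$ satisfies
$$F_{\nu*\gamma_\eta}(x-1/d)-1/d\leq F_\nu(x)\leq F_{\nu*\gamma_\eta}(x+1/d)+1/d\,.$$
As $F_{\Cau(C)}$ is $2/(\pi\lambda)$-Lipschitz, the result follows.
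\end{proof}

\section{The L\'evy area of a fractional Gaussian process}\label{sec:gauss}

\subsection{The area operator}

Set $e_t(\xi):=e^{it\xi}-1$. We shall work with the following class of processes.

\begin{definition}\label{defi:frac}
Let $H>\frac14$ and $c>0$. A fractional process with parameters $(H,c)$ is a centered real Gaussian process $Y$ with covariance
$$\E[Y_sY_t]=\frac1{2\pi}\int_\R e_s(\xi)\overline{e_t(\xi)}\,f(\xi)\,d\xi\,,$$
where $f\geq0$ is even, $\int\min(1,\xi^2)f(\xi)\,d\xi<\infty$, and $f(\xi)\sim c\,|\xi|^{-1-2H}$ as $|\xi|\to\infty$.
\end{definition}

The fBm of Hurst index $H\in(\frac14,1)$ corresponds to $f(\xi)=c|\xi|^{-1-2H}$ with $c=\Gamma(2H+1)\sin(\pi H)$. A Mat\'ern process of smoothness $H>\frac14$, minus its initial value, corresponds to $f(\xi)=c(\theta^2+\xi^2)^{-H-1/2}$.

\smallskip

\emph{From now on, the coordinates of $X$ are independent copies of a continuous fractional process with parameters $(H,c)$, and $\alpha:=\frac1{2H}\in(0,2)$.}

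\smallskip

Let $\hh:=L^2(\R,f\,d\xi/2\pi)$. We can write $X^i_t=\mathcal W^i(e_t)$, where the $\mathcal W^i$ are independent isonormal processes on the real subspace $\hh_\R:=\{h\in\hh:\ h(-\xi)=\overline{h(\xi)}\}$. Consider the kernel
\begin{equation}\label{kernel}
\ka(\xi,\zeta):=\frac12\int_0^1\Big(e_t(\xi)\,d\overline{e_t(\zeta)}-\overline{e_t(\zeta)}\,de_t(\xi)\Big)\,,
\end{equation}
where the differentials are taken in $t$. Here is the main technical result of this part.

\begin{proposition}\label{prop:weyl}
The kernel $\ka$ defines a Hilbert--Schmidt operator $K$ on $\hh$, which preserves $\hh_\R$ and satisfies $K^*=-K$. Its nonzero eigenvalues are $\pm i\kappa_j$, $j\geq1$, where $\kappa_1\geq\kappa_2\geq\cdots>0$ and
\begin{equation}\label{weyl}
\kappa_j\sim c\,(2\pi j)^{-2H}\qquad\text{as }j\to\infty\,.
\end{equation}
\end{proposition}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

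Let $\chi$ be a smooth, even, compactly supported probability density, and mollify $X$ with $\eps^{-1}\chi(\cdot/\eps)$. The $(i,j)$ entry of the area of the mollified path is the double integral of $\hat\chi(\eps\xi)\hat\chi(\eps\zeta)\ka(\xi,\zeta)$ against $\mathcal W^i\otimes\mathcal W^j$. By dominated convergence it converges in $L^2$ as $\eps\to0$, and we define $A$ as the limit. The kernels of the polygonal approximations also converge pointwise to $\ka$, so that for the fBm $A$ is the canonical area of \cite{CQ,FV}. Putting $K$ in normal form on $\hh_\R$, as in \cite{FU,kawabi}, we obtain
\begin{equation}\label{series}
A=\sum_{j\geq1}\kappa_j\big(g_jh_j^\top-h_jg_j^\top\big)\,,
\end{equation}
where the $g_j,h_j$ are independent standard Gaussian vectors in $\R^d$.

\subsection{Free stable laws}

Powers are taken with their principal branch. The symmetric free $\alpha$-stable law $\nu_\alpha$ is the probability measure with Voiculescu transform $-i^\alpha z^{1-\alpha}$. Its Cauchy transform $G(z)=\int(z-x)^{-1}\nu_\alpha(dx)$ thus satisfies
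\begin{equation}\label{stable-G}
zG(z)+\big(iG(z)\big)^\alpha=1\,,\qquad z\in\C^+:=\{\im z>0\}\,.
\end{equation}
This law exists \cite{BV} and is absolutely continuous (see Biane's appendix to \cite{BP}).

\smallskip

We need a variational description of its density. Write the points of $\C^+$ as $u=ire^{-i\phi}$, with $r>0$ and $|\phi|<\frac\pi2$. For $x\in\R$, consider the harmonic function
\begin{equation}\label{psi}
\psi(u):=\re\Big(xu+\frac{(-iu)^\alpha}\alpha\Big)-\log|u|=xr\sin\phi+\frac{r^\alpha}\alpha\cos(\alpha\phi)-\log r\,.
\end{equation}

\begin{lemma}\label{lem:saddle}
$(i)$ For each $r>0$, the map $\phi\mapsto\psi(r,\phi)$ increases up to a point $\phi_*(r)$ and decreases afterwards. The function $\phi_*$ is smooth, it has the sign of $x$, and $\partial_\phi^2\psi(r,\phi_*(r))<0$.

\smallskip
\noindent
$(ii)$ The function $m(r):=\psi(r,\phi_*(r))$ attains its minimum at a single point. The corresponding point $w(x)$ of the curve $\phi=\phi_*(r)$ is the only solution in $\C^+$ of
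\begin{equation}\label{saddle}
xw+(-iw)^\alpha=1\,.
\end{equation}

\noindent
$(iii)$ The density of $\nu_\alpha$ is the positive even function $\varrho(x):=\frac1\pi\im w(x)$.
\end{lemma}

\begin{proof}
We have $\partial_\phi\psi=r^\alpha\cos\phi\,\big(xr^{1-\alpha}-q(\phi)\big)$ with $q(\phi):=\sin(\alpha\phi)/\cos\phi$. The even function
$$q'(\phi)\cos^2\phi=\alpha\cos(\alpha\phi)\cos\phi+\sin(\alpha\phi)\sin\phi$$
has derivative $(1-\alpha^2)\sin(\alpha\phi)\cos\phi$. It is therefore monotone on $[0,\frac\pi2]$, with positive end values $\alpha$ and $\sin\frac{\pi\alpha}2$. Hence $q'>0$, the odd function $q$ maps $(-\frac\pi2,\frac\pi2)$ onto $\R$, and $(i)$ holds with $\phi_*(r)=q^{-1}(xr^{1-\alpha})$.

In the variable $s=\log r$ we have $\psi_{ss}=-\psi_{\phi\phi}$, so that
$$\frac{d^2m}{ds^2}=-\psi_{\phi\phi}-\frac{\psi_{s\phi}^2}{\psi_{\phi\phi}}>0\,.$$
Also $m(r)\geq r^\alpha/\alpha-\log r$, which tends to infinity at $0$ and at $\infty$. So $m$ has exactly one critical point, which is its minimum, and $\psi$ has exactly one critical point in $\C^+$. The critical points of $\psi$ are the solutions of \eqref{saddle}, which proves $(ii)$.

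For almost every $x$, the boundary value $G(x+i0)$ exists and is finite, and by \eqref{stable-G} its conjugate solves \eqref{saddle}. This equation has no real solution, since $(-iw)^\alpha\notin\R$ for real $w\neq0$. Thus $\overline{G(x+i0)}=w(x)$. Point $(iii)$ follows from Stieltjes inversion and from $w(-x)=-\overline{w(x)}$.
\end{proof}

\subsection{The correlation kernel}\label{subsec:det}

Consider the entire function $\Pi(u):=\prod_{j\geq1}(1-\kappa_j^2u^2)$, and define
\begin{equation}\label{PQ}
e^{xu}\,\Pi(u)=\sum_{k\geq0}P_k(x)u^k\,,\qquad
Q_k(y):=\frac1{2\pi i}\int_{i\R}\frac{v^ke^{-yv}}{\Pi(v)}\,dv\,.
\end{equation}
The integrals converge, because $1/\Pi$ decays faster than any power on the vertical lines of the strip $|\re v|<1/\kappa_1$. Let $I_d:=\{k:\ 0\leq k\leq d-2,\ k\equiv d\bmod2\}$, a set with $n$ elements. The next statement follows the lines of \cite{DO,FKK,KR}. We include its proof in order to fix the normalizations.

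\begin{proposition}\label{prop:dpp}
The singular values $\sigma_1,\ldots,\sigma_n$ form a determinantal process on $(0,\infty)$, with correlation kernel $2\sum_{k\in I_d}P_k(x)Q_k(y)$.
\end{proposition}

\begin{proof}
Let $\langle A,B\rangle:=\sum_{i<j}A_{ij}B_{ij}$. If $B$ is antisymmetric with singular values $b_1,\ldots,b_n$, then $\langle A,B\rangle=\sum_j\kappa_j\,g_j^\top Bh_j$ by \eqref{series}, and so
$$\E\,e^{i\langle A,B\rangle}=\prod_{j\geq1}\det\big(1+\kappa_j^2B^\top B\big)^{-1/2}=\prod_{l=1}^n\frac1{\Pi(ib_l)}\,.$$
This function of $B$ is integrable. Set $\Delta(b):=\det[b_l^k]_{l\leq n,\,k\in I_d}$. Lebesgue measure on antisymmetric matrices has Jacobian proportional to $\Delta(b)^2$ in terms of the singular values. Moreover, if $S$ is antisymmetric with singular values $x_1,\ldots,x_n$, Harish-Chandra's formula \cite{HC} reads
$$\int_{O(d)}e^{-i\langle S,OBO^\top\rangle}\,dO=c_d\,\frac{\det[\cs(x_jb_l)]}{\Delta(x)\Delta(b)}\,,$$
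where $\cs=\cos$ for even $d$ and $\cs=\sin$ for odd $d$. For $k\in I_d$, the integral $\int_0^\infty b^k\cs(xb)\,\Pi(ib)^{-1}db$ is a constant multiple of $Q_k(x)$. By Fourier inversion and Andr\'eief's identity, the density of $A$ at $S$ is then proportional to $\det[Q_k(x_j)]/\Delta(x)$. Hence the singular values have a joint density proportional to $\Delta(x)\det[Q_k(x_j)]$.

A shift of contour shows that $Q_l$ decays exponentially, and that $\int_\R e^{xu}\Pi(u)Q_l(x)\,dx=u^l$ for small $u$. Therefore $\int_\R P_kQ_l=\delta_{kl}$. The polynomial $P_k$ has degree $k$, and $P_k,Q_k$ have the parity of $k$. So the $P_k$, $k\in I_d$, span the same space as the $x^k$, $k\in I_d$, and $2\int_0^\infty P_kQ_l=\delta_{kl}$ on $I_d$. The claim is now the standard formula for a biorthogonal ensemble \cite{borodin}.
\end{proof}

\section{A free stable limit theorem}\label{sec:stable}

We can now describe the spectrum of the fractional area. Let $S(y):=\sin(\pi y)/(\pi y)$. Convergence of point processes is meant as locally uniform convergence of all correlation functions.

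\begin{theorem}\label{theo:stable}
Let the coordinates of $X$ be independent fractional processes with the same law and with parameters $(H,c)$, where $H>\frac14$. Set
$$\alpha:=\frac1{2H}\,,\qquad s_d:=c\,\Big(4H\sin\frac\pi{4H}\Big)^{-2H}d^{\,1-2H}\,.$$

\noindent
$(i)$ Almost surely, $\mu_{A/s_d}$ converges weakly to the free stable law $\nu_\alpha$.

\smallskip
\noindent
$(ii)$ For every sequence of integers $k_d\geq1$ with $k_d=o(d)$, almost surely,
$$\max_{k\leq k_d}\Big|\frac{\sigma_k}{d\,\kappa_k}-1\Big|\longrightarrow0\,.$$
In particular $\sigma_k\sim c\,d\,(2\pi k)^{-2H}$ when $k\to\infty$ and $k=o(d)$.

\smallskip
\noindent
$(iii)$ For every $x>0$, the points $d\varrho(x)\,(\sigma_k/s_d-x)$ converge to the determinantal process on $\R$ with kernel $S(y_1-y_2)$. The points $d\sigma_k/(\pi s_d)$ converge to the determinantal process on $(0,\infty)$ with kernel $S(y_1-y_2)\pm S(y_1+y_2)$, with the sign $+$ along even $d$ and $-$ along odd $d$.
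\end{theorem}

The global law is insensitive to a drift, even a large and anticipating one. The area of $X$ plus an absolutely continuous path is defined by bilinearity, the cross terms being Riemann--Stieltjes integrals.

\begin{corollary}\label{coro:drift}
Assume in addition that $H<1$. Let $Z_t=Z_0+X_t+\int_0^tb_s\,ds$, where $b$ is any measurable process such that $d^{\,2H-3}\int_0^1|b_t|^2dt\to0$ in probability. Then the area $A^Z$ of $Z$ satisfies $\mu_{A^Z/s_d}\to\nu_\alpha$ weakly, in probability.
\end{corollary}

By Gronwall's lemma, this covers the solutions of $dZ_t=b(t,Z_t)\,dt+dX_t$ as soon as $|b(t,z)|\leq\Lambda(\sqrt d+|z|)$ and $|Z_0|\leq\Lambda\sqrt d$.

\begin{remark}
As $H$ ranges over $(\frac14,\infty)$, every symmetric free stable law of index $\alpha<2$ occurs. The Coutin--Qian threshold $H=\frac14$ corresponds to the largest possible index $\alpha=2$, for which \eqref{stable-G} is the equation of the semicircle law. The constant in $s_d$ blows up at that point.
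\end{remark}

\begin{remark}
Our results do not cover equations with multiplicative fractional noise, nor the local statistics in the setting of Theorem \ref{theo:cauchy}.
\end{remark}

\subsection{Proof of Theorem \ref{theo:stable}, points $(i)$ and $(iii)$}

Let $\sk_d$ be the kernel given by Proposition \ref{prop:dpp} for the matrix $A/s_d$, that is, with $\kappa_j$ replaced by $\kappa_j/s_d$. Both points will follow from its asymptotics.

\begin{proposition}\label{prop:kernel}
Fix $x\geq0$ and set $w:=w(x)$. Uniformly for $y_1,y_2$ in bounded sets,
$$\frac1d\,\sk_d\Big(x+\frac{y_1}d,x+\frac{y_2}d\Big)=\frac1{2\pi i}\int_{\bar w}^w\Big(e^{(y_1-y_2)v}+\1_{\{x=0\}}(-1)^de^{-(y_1+y_2)v}\Big)\,dv+o(1)\,.$$
\end{proposition}

\begin{proof}
Set $\theta_j:=d\kappa_j/s_d$, $\Pi_d(u):=\prod_j(1-\theta_j^2u^2)$ and
$$\psi_d(u):=x\re u+\frac1d\log|\Pi_d(u)|-\log|u|\,.$$

\noindent
\emph{Step 1: convergence of $\psi_d$.} By \eqref{weyl} and the choice of $s_d$, for every $t>0$,
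$$\theta_{\lceil td\rceil}\longrightarrow\beta\,t^{-1/\alpha}\quad\text{with}\quad\beta^\alpha=\frac{\sin(\pi\alpha/2)}{\pi\alpha}\,,\qquad\text{and}\qquad\theta_{\lceil td\rceil}\leq Ct^{-1/\alpha}\,.$$
On a compact subset of $\C^+$ we have $|\log(1-\theta^2u^2)|\leq C\log(1+\theta^2)$ for all $\theta\geq0$. Since $\alpha<2$, the holomorphic functions $\frac1d\sum_j\log(1-\theta_j^2u^2)$ are thus locally bounded on $\C^+$, uniformly in $d$. At $u=ir$ they converge to
$$\int_0^\infty\log\big(1+\beta^2r^2t^{-2/\alpha}\big)\,dt=\frac{\pi(\beta r)^\alpha}{\sin(\pi\alpha/2)}=\frac{r^\alpha}\alpha\,.$$
By Vitali's theorem, $\psi_d$ converges to the function $\psi$ of \eqref{psi} locally uniformly on $\C^+$, together with all its derivatives.

\smallskip
\noindent
\emph{Step 2: the contours.} Choose $\eps>0$ so small that
$$\eps<|w|<\frac1\eps\,,\qquad\eps^{-\alpha}>3\,,\qquad\min\Big(-\log\eps,\ \frac{\eps^{-\alpha}}\alpha+\log\eps\Big)\geq\psi(w)+2\,.$$
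By Lemma \ref{lem:saddle}$(i)$ and the implicit function theorem, for large $d$ there are functions $\phi_d$, converging to $\phi_*$ in $C^1([\eps,1/\eps])$, such that $\partial_\phi\psi_d(r,\phi_d(r))=0$. Now
$$\log|\Pi_d(u)|=\frac12\sum_j\Big\{\log\big(1+2\theta_jr\sin\phi+\theta_j^2r^2\big)+\log\big(1-2\theta_jr\sin\phi+\theta_j^2r^2\big)\Big\}\,,$$
so that $\psi_d$ is a concave function of $\sin\phi$ for fixed $r$. Also $\psi_d(\bar u)=\psi_d(u)$. Consequently $m_d(r):=\psi_d(r,\phi_d(r))$ is the maximum of $\psi_d$ over the whole circle $|u|=r$.

Let $r_d$ minimize $m_d$ on $[\eps,1/\eps]$, and let $w_d$ be the point with coordinates $(r_d,\phi_d(r_d))$. Since $m_d\to m$ uniformly, Lemma \ref{lem:saddle}$(ii)$ gives $w_d\to w$ and $m_d(r_d)\to\psi(w)$.

Let $\Sigma$ be the upward contour, symmetric under conjugation, whose upper half consists of the segment $[0,i\eps]$, an arc of radius $\eps$, the curve $\phi=\phi_d(r)$ for $\eps\leq r\leq1/\eps$, an arc of radius $1/\eps$, and the ray $[i/\eps,i\infty)$. It meets the circle $|u|=r_d$ only at $w_d$ and $\bar w_d$. We claim that for large $d$ the quantity $D(v):=\psi_d(v)-m_d(r_d)$ satisfies the following bounds on the upper half of $\Sigma$.

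\smallskip
\noindent
(a) On the curve, $D=m_d(r)-m_d(r_d)\geq0$, and $D$ has a positive limit for every $r\neq|w|$. This is clear from the construction.

\smallskip
\noindent
(b) On the segment and on the two arcs, $D\geq1$. Indeed $\psi_d(ir)\geq-\log r$, while on the arcs we use Step 1 and the fact that $\psi(r,\cdot)$ increases on $[0,\phi_*(r)]$.

\smallskip
\noindent
(c) On the ray, $D(ir)\geq1+\log(\eps r)$. Indeed $\psi_d(ir)$ is a convex function of $\log r$, and its slope at $r=1/\eps$ tends to $\eps^{-\alpha}-1>2$.

\smallskip
\noindent
\emph{Step 3: an exact formula.} Write $x_1:=x+y_1/d$ and $x_2:=x+y_2/d$, and let $c_k$ be the Taylor coefficients of $\Phi(u):=e^{dx_1u}\Pi_d(u)$. We rescale the variables by $d$ in \eqref{PQ}. Since the zeros of $\Pi_d$ are real and nonzero, we may also deform $i\R$ into $\Sigma$. This gives
$$\frac1d\,\sk_d(x_1,x_2)=\frac1{2\pi i}\int_\Sigma\frac{e^{-dx_2v}}{\Pi_d(v)}\;2\sum_{k\in I_d}c_kv^k\,dv\,.$$
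For $|v|\neq r_d$, expanding $2u/(v^2-u^2)$ in a geometric series shows that
$$2\sum_{k\in I_d}c_kv^k=\1_{\{|v|<r_d\}}\big(\Phi(v)+(-1)^d\Phi(-v)\big)+\frac1{2\pi i}\oint_{|u|=r_d}\Phi(u)\,\frac{v^d}{u^d}\,\frac{2u\,du}{v^2-u^2}\,.$$
As $\Pi_d$ is even, we obtain
\begin{equation}\label{exact}
\frac1d\,\sk_d(x_1,x_2)=\frac1{2\pi i}\int_{\bar w_d}^{w_d}\Big(e^{(y_1-y_2)v}+(-1)^de^{-(2dx+y_1+y_2)v}\Big)\,dv+R_d\,,
\end{equation}
with
$$|R_d|\leq C\int_\Sigma|dv|\oint_{|u|=r_d}|du|\;e^{d(\psi_d(u)-\psi_d(v))}\Big(\frac1{|v-u|}+\frac1{|v+u|}\Big)\,.$$
Here we have used that $|e^{y_1u-y_2v}|$ is bounded, since $\re u$ and $\re v$ are.

\smallskip
\noindent
\emph{Step 4: conclusion.} As $\psi_d(u)\leq m_d(r_d)$ on the circle,
$$|R_d|\leq C\int_\Sigma e^{-dD(v)}\Big(1+\log_+\frac1{\big||v|-r_d\big|}\Big)\,|dv|\,.$$
By (b) and (c), the segment, the arcs and the ray contribute $O(e^{-d})$. On the curve, the logarithmic factor is bounded in $L^2(dr)$, and $e^{-dD}\to0$ in $L^2(dr)$ by (a) and dominated convergence. Thus $R_d\to0$.

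If $x=0$, it remains to let $w_d\to w$ in \eqref{exact}. If $x>0$, then $\re w>0$ by Lemma \ref{lem:saddle}$(i)$. Integrating along the vertical segment, we see that the second exponential in \eqref{exact} gives a vanishing contribution.
\end{proof}

Observe now that
$$\frac1{2\pi i}\int_{\bar w}^we^{yv}\,dv=e^{y\re w}\,\varrho(x)\,S\big(\varrho(x)y\big)\,.$$
The factor $e^{(y_1-y_2)\re w}$ cancels in all determinants, and $w(0)=i$. Point $(iii)$ therefore follows from Propositions \ref{prop:dpp} and \ref{prop:kernel}.

\smallskip

Apart from an atom of mass $1/d$ at the origin when $d$ is odd, the measure $\E\mu_{A/s_d}$ has density $\frac1d\sk_d(|x|,|x|)$. By Proposition \ref{prop:kernel}, this density converges to $\varrho(x)$ for every $x\neq0$. Since $\varrho$ is a probability density, Scheff\'e's lemma shows that $\E\mu_{A/s_d}\to\nu_\alpha$ in total variation.

Finally, resampling one of the $d$ independent coordinates of $X$ changes only one row and one column of $A$. By \eqref{perturb} and the bounded differences inequality,
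$$\Prob\Big(\big|F_{\mu_{A/s_d}}(x)-\E F_{\mu_{A/s_d}}(x)\big|>t\Big)\leq2e^{-dt^2/2}\,.$$
The Borel--Cantelli lemma, applied for rational $x$, gives point $(i)$. \qed

\subsection{Proof of Theorem \ref{theo:stable}, point $(ii)$}

Fix $\eps\in(0,\frac19)$ and let $m:=\lceil\eps d\rceil$. We split \eqref{series} as $A=A'+A''$, where $A'$ collects the terms with $j\leq m$.

We have $A'=UK_mU^\top$, where $U:=(g_1,h_1,\ldots,g_m,h_m)$ is a $d\times2m$ standard Gaussian matrix and $K_m$ is antisymmetric with singular values $\kappa_1,\ldots,\kappa_m$. For large $d$, the singular values of $U/\sqrt d$ lie in $[1-3\sqrt\eps,1+3\sqrt\eps]$ with probability at least $1-2e^{-\eps d/2}$ \cite[Theorem II.13]{DS}. On this event,
\begin{equation}\label{top}
(1-3\sqrt\eps)^2\leq\frac{\sigma_k(A')}{d\,\kappa_k}\leq(1+3\sqrt\eps)^2\qquad\text{for all }k\leq m\,.
\end{equation}

Next, for unit vectors $p,q$ we have $p^\top A''q=\sum_{j>m}\kappa_j\,g_j^\top(pq^\top-qp^\top)h_j$, and the matrix $pq^\top-qp^\top$ has rank at most two and norm at most one. By \eqref{weyl} and since $4H>1$,
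$$\E\exp\Big(\frac{p^\top A''q}{2\kappa_m}\Big)\leq\prod_{j>m}\Big(1-\frac{\kappa_j^2}{4\kappa_m^2}\Big)^{-1}\leq e^{Cm}\,.$$
Let $p,q$ run over a $\frac14$-net of the unit sphere with at most $9^d$ points. Markov's inequality and a union bound give $\Prob(\|A''\|>C'd\kappa_m)\leq e^{-d}$ for a suitable constant $C'$.

By the Borel--Cantelli lemma, almost surely and for all large $d$, \eqref{top} holds and
$$\max_{k\leq k_d}\frac{|\sigma_k(A)-\sigma_k(A')|}{d\,\kappa_k}\leq C'\frac{\kappa_m}{\kappa_{k_d}}\,.$$
The right-hand side tends to $0$ by \eqref{weyl}, and we conclude by letting $\eps\to0$. \qed

\subsection{Proof of Corollary \ref{coro:drift}}

Set $V_t:=\int_0^tb_s\,ds$ and $U:=2X+V$. By integration by parts, $A^Z-A$ is the antisymmetric part of $V_1X_1^\top+\int_0^1U_tb_t^\top dt$. Let $m:=\lceil\eps d\rceil$, and for any path $Y$ write $Y^m_t:=Y_{\lfloor mt\rfloor/m}$. The antisymmetric part of $V_1X_1^\top+\int_0^1U^m_tb_t^\top dt$ has rank at most $2m+2$. With $L^2=L^2([0,1];\R^d)$, the remaining term has trace norm at most
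$$\|U-U^m\|_{L^2}\|b\|_{L^2}\leq\Big(2\|X-X^m\|_{L^2}+\frac{\|b\|_{L^2}}m\Big)\|b\|_{L^2}\,.$$
Since $H<1$, Definition \ref{defi:frac} gives $\E|X_{s,t}|^2\leq Cd|t-s|^{2H}$, and so $\E\|X-X^m\|_{L^2}^2\leq Cdm^{-2H}$. The above trace norm is thus $o(d^{2-2H})=o(ds_d)$ in probability. By \eqref{perturb}, $\cl(\mu_{A^Z/s_d},\mu_{A/s_d})\leq2\eps+o(1)$ in probability, and $\eps$ is arbitrary. \qed

\appendix

\section{Proof of Proposition \ref{prop:weyl}}\label{app}

It is clear from \eqref{kernel} that $\ka(\zeta,\xi)=-\overline{\ka(\xi,\zeta)}$ and $\ka(-\xi,-\zeta)=\overline{\ka(\xi,\zeta)}$. We therefore only have to prove that $K$ is Hilbert--Schmidt and that the positive eigenvalues of $iK$ satisfy \eqref{weyl}.

Call an operator \emph{negligible} if its singular values decay faster than any power. Such operators form a two-sided ideal, stable under adjoints. By Weyl's inequalities, adding a negligible self-adjoint operator does not affect asymptotics of the form \eqref{weyl}.

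Fix $R\geq1$ such that $f(\xi)\leq2c|\xi|^{-1-2H}$ for $|\xi|\geq R$, and set $J_0:=(-R,R)$, $J_+:=[R,\infty)$, $J_-:=-J_+$.

\subsection{Low frequencies}

An integration by parts in \eqref{kernel} gives
$$\ka(\xi,\zeta)=\frac12e_1(\xi)\overline{e_1(\zeta)}-\sum_{m\geq1}\frac{(i\xi)^m}{(m-1)!}\int_0^1t^{m-1}\,\overline{e_t(\zeta)}\,dt\,.$$
We have $\|\xi^m\1_{J_0}\|_\hh\leq CR^{m-1}$ and $\sup_{t\leq1}\|e_t\|_\hh<\infty$. So $\1_{J_0}(\xi)\ka(\xi,\zeta)$ is a sum of rank-one kernels with norms $O(R^m/(m-1)!)$, and it defines a negligible operator. By symmetry, the same is true of $\ka(\xi,\zeta)\1_{J_0}(\zeta)$.

\subsection{High frequencies}

Set $\omega(\theta):=\int_0^1e^{it\theta}dt=(e^{i\theta}-1)/(i\theta)$. Computing \eqref{kernel}, we find
$$i\,\ka(\xi,\zeta)=\frac{\xi+\zeta}2\,\omega(\xi-\zeta)+\frac i2\big(e^{i\xi}-e^{-i\zeta}\big)\,.$$
On $(J_+\cup J_-)^2$, where $f$ is integrable, the last term has rank at most two. Write $|\xi|=e^s$ and $|\zeta|=e^t$. The first term equals
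\begin{align*}
\pm\sqrt{\xi\zeta}\;\omega(\xi-\zeta)+\frac{e^{i(\xi-\zeta)}-1}{2i}\tanh\frac{s-t}4&\qquad\text{on }J_\pm\times J_\pm\,,\\
\frac{e^{i(\xi-\zeta)}-1}{2i}\tanh\frac{s-t}2&\qquad\text{on }J_\pm\times J_\mp\,.
\end{align*}
We claim that the terms containing $\tanh$ are negligible. The factor $e^{i(\xi-\zeta)}$ amounts to a unitary conjugation. After the change of variables, we are thus left with kernels
$$g(s)\tanh\big(\beta(s-t)\big)g(t)\quad\text{on }L^2([\log R,\infty))\,,\qquad g(s)^2:=\frac{e^sf(e^s)}{2\pi}\leq Ce^{-2Hs}\,,$$
with $\beta\in\{\frac14,\frac12\}$. They are obtained from $\sech(Hs)\tanh(\beta(s-t))\sech(Ht)$ by multiplication by bounded functions of $s$ and of $t$. The latter kernel is a Schwartz function on $\R^2$. It defines a negligible operator, since its product with any power of the harmonic oscillator is bounded. This proves the claim.

Up to a negligible operator, $iK$ is therefore the direct sum of $T_+$ and $-T_-$, where $T_\pm$ has kernel $\sqrt{\xi\zeta}\,\omega(\xi-\zeta)$ on $L^2(J_\pm,f\,d\xi/2\pi)$. These two operators are antiunitarily equivalent.

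For $g\in L^2(0,1)$ write $\hat g(\xi):=\int_0^1e^{it\xi}g(t)\,dt$. For a bounded function $p\geq0$, let $W(p)$ be the operator on $L^2(0,1)$ with quadratic form $\frac1{2\pi}\int p\,|\hat g|^2$. We have $T_+=BB^*$ with $Bg(\xi):=\sqrt\xi\,\hat g(\xi)$, and
$$B^*B=W(p)\,,\qquad p(\xi):=\xi f(\xi)\1_{J_+}(\xi)\sim c\,\xi^{-2H}\quad(\xi\to+\infty)\,.$$
So $T_+$ is positive, and it has the same nonzero spectrum as the compact operator $W(p)$.

\subsection{Counting the eigenvalues}

Let $N(\lambda,p)$ be the number of eigenvalues of $W(p)$ larger than $\lambda$. It is nondecreasing in $p$. We use the theorem of Kac, Murdock and Szeg\H o (see \cite[Section 8.6]{GS}) in its rescaled form: if $q\geq0$ is bounded with compact support, $\lambda>0$ and $\{q=\lambda\}$ is a null set, then
\begin{equation}\label{kms}
\lim_{L\to\infty}\frac1L\,N\big(\lambda,q(\cdot/L)\big)=\frac1{2\pi}\,\mathrm{Leb}\{q>\lambda\}\,.
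\end{equation}
Fix a small $\eps>0$, and set $\lambda:=cL^{-2H}$ and $q(\xi):=\xi^{-2H}\1_{[\eps,1/\eps]}(\xi)$. For large $L$,
$$(1-\eps)\,q(\cdot/L)\ \leq\ \frac p\lambda\ \leq\ (1+\eps)\,q(\cdot/L)+2\eps^{2H}+\frac{\|p\|_\infty}\lambda\1_{[0,\eps L]}\,.$$
Let $m:=\lceil e^2\eps L\rceil$, and let $g$ be a unit vector orthogonal to the polynomials of degree less than $m$. By Taylor's formula, $|\hat g(\xi)|\leq(\eps L)^m/m!\leq e^{-m}$ on $[0,\eps L]$. The last term of the upper bound then contributes $O(L^{1+2H}e^{-2m})$ to the quadratic form, which is less than $\eps$ for large $L$. The min-max principle yields
$$N\big(1,(1-\eps)q(\cdot/L)\big)\leq N(\lambda,p)\leq m+N\big(1-\eps-2\eps^{2H},(1+\eps)q(\cdot/L)\big)\,.$$
We divide by $L$, let $L\to\infty$ using \eqref{kms}, and then let $\eps\to0$. The result is
$$N(cL^{-2H},p)\sim\frac L{2\pi}\qquad\text{as }L\to\infty\,.$$

\subsection{Conclusion}

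The $j$-th eigenvalue of $T_\pm$ is thus equivalent to $c(2\pi j)^{-2H}$. This sequence is square summable because $H>\frac14$, so that $K$ is Hilbert--Schmidt. The positive eigenvalues of $iK$ have the same asymptotics as those of $T_+$, which is \eqref{weyl}. \qed

\begin{thebibliography}{99}

\bibitem{BG} F. Benaych-Georges, Classical and free infinitely divisible distributions and random matrices. \emph{Ann. Probab.} \textbf{33} (2005), 1134--1170.

\bibitem{BP} H. Bercovici and V. Pata, Stable laws and domains of attraction in free probability theory (with an appendix by P. Biane). \emph{Ann. of Math.} \textbf{149} (1999), 1023--1060.

\bibitem{BV} H. Bercovici and D. Voiculescu, Free convolution of measures with unbounded support. \emph{Indiana Univ. Math. J.} \textbf{42} (1993), 733--773.

\bibitem{borodin} A. Borodin, Biorthogonal ensembles. \emph{Nuclear Phys. B} \textbf{536} (1999), 704--732.

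\bibitem{bronski} J. C. Bronski, Small ball constants and tight eigenvalue asymptotics for fractional Brownian motions. \emph{J. Theoret. Probab.} \textbf{16} (2003), 87--100.

\bibitem{CD} T. Cabanal-Duvillard, A matrix representation of the Bercovici--Pata bijection. \emph{Electron. J. Probab.} \textbf{10} (2005), 632--661.

\bibitem{campbell} A. Campbell, Free infinite divisibility, fractional convolution powers, and Appell polynomials. arXiv:2412.20488.

\bibitem{CJ} A. Campbell and J. Jalowy, P\'olya--Schur problems and free probability. arXiv:2605.31356.

\bibitem{CQ} L. Coutin and Z. Qian, Stochastic analysis, rough path analysis and fractional Brownian motions. \emph{Probab. Theory Related Fields} \textbf{122} (2002), 108--140.

\bibitem{DS} K. R. Davidson and S. J. Szarek, Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the geometry of Banach spaces}, Vol. I, North-Holland, 2001, 317--366.

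\bibitem{DO} D. Dela Cruz and H. Oberhauser, The singular values of L\'evy's area matrix. arXiv:2606.08928.

\bibitem{FU} A. Ferreiro-Castilla and F. Utzet, L\'evy area for Gaussian processes: a double Wiener--It\^o integral approach. \emph{Statist. Probab. Lett.} \textbf{81} (2011), 1380--1391.

\bibitem{FKK} Y.-P. F\"orster, M. Kieburg and H. K\"osters, Polynomial ensembles and P\'olya frequency functions. \emph{J. Theoret. Probab.} \textbf{34} (2021), 1917--1950.

\bibitem{FV} P. Friz and N. Victoir, Differential equations driven by Gaussian signals. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{46} (2010), 369--413.

\bibitem{gaveau} B. Gaveau, Principe de moindre action, propagation de la chaleur et estim\'ees sous elliptiques sur certains groupes nilpotents. \emph{Acta Math.} \textbf{139} (1977), 95--153.

\bibitem{GS} U. Grenander and G. Szeg\H o, \emph{Toeplitz forms and their applications}. University of California Press, 1958.

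\bibitem{HC} Harish-Chandra, Differential operators on a semisimple Lie algebra. \emph{Amer. J. Math.} \textbf{79} (1957), 87--120.

\bibitem{helmes} K. Helmes and A. Schwane, L\'evy's stochastic area formula in higher dimensions. \emph{J. Funct. Anal.} \textbf{54} (1983), 177--192.

\bibitem{HL} J. Huang and B. Landon, Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials. \emph{Probab. Theory Related Fields} \textbf{175} (2019), 209--253.

\bibitem{kawabi} H. Kawabi, A generalization of L\'evy's stochastic area formula for Gaussian rough paths. arXiv:2611.29466.

\bibitem{KR} A. B. J. Kuijlaars and P. Rom\'an, Spherical functions approach to sums of random Hermitian matrices. \emph{Int. Math. Res. Not.} (2019), 1005--1029.

\bibitem{levy} P. L\'evy, Wiener's random function, and other Laplacian random functions. In \emph{Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability}, 1951, 171--187.

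\bibitem{okounkov} A. Okounkov, Symmetric functions and random partitions. In \emph{Symmetric functions 2001: surveys of developments and perspectives}, Kluwer, 2002, 223--252.

\bibitem{OV} G. Olshanski and A. Vershik, Ergodic unitarily invariant measures on the space of infinite Hermitian matrices. \emph{Amer. Math. Soc. Transl. Ser. 2} \textbf{175} (1996), 137--175.

\bibitem{widom} H. Widom, Asymptotic behavior of the eigenvalues of certain integral equations. \emph{Trans. Amer. Math. Soc.} \textbf{109} (1963), 278--295.

\end{thebibliography}

\end{document}
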